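\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\var}{var}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbb{I}}

\title{Sharp concentration on the symmetric group, with a Bousquet-type inequality for the exchangeable bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

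\begin{abstract}
We study the supremum of the exchangeably weighted bootstrap process, conditionally on the data. We first prove an entropy inequality of Efron--Stein type on the symmetric group, whose constant is optimal for every $n$. We then obtain Bernstein and Bennett inequalities, on both sides of the mean, for arbitrary suprema of permutation sums. As in Bousquet's inequality, the variance factor is the largest variance in the class, with coefficient one, plus a multiple of the expected supremum. We also lower the constant in the sub-Gaussian bound of Maillard and Saumard from $9$ to $\sqrt2+O(1/n)$, and $\sqrt2$ cannot be improved. The results are illustrated on the permutation two-sample test.
\end{abstract}

\tableofcontents

\section{Introduction}

Resampling methods calibrate a test or a confidence region through the law of a reweighted empirical process, the data being held fixed. When the weights are exchangeable, conditioning on their unordered values leaves a uniform permutation as the only source of randomness. This leads to the following problem. Let $n\ge2$, let $\cT$ be a non-empty class of functions from a set $E$ to $[-1,1]$, and fix $x\in E^n$ and $w\in\R^n$ with $\sum_iw_i=0$. For $\sigma$ uniform on the symmetric group $\Sn$, how far is
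\[
g_x(\sigma)=\sup_{t\in\cT}\sum_{i=1}^n w_{\sigma(i)}t(x_i)
\]
from its mean $\overline g$? Set
\[
\Delta_w=\max_iw_i-\min_iw_i,\qquad v_+(x)=\sup_{t\in\cT}\sum_{i=1}^n\big(t(x_i)-\overline t_x\big)^2,\qquad \overline t_x=\frac1n\sum_{i=1}^nt(x_i).
\]
Maillard and Saumard \cite[Theorem 2]{MS} give the bound, valid with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:MS}
g_x(\sigma)-\overline g\le c\,\min\big\{\Delta_w\sqrt{v_+(x)},\|w\|_2\big\}\sqrt u,\qquad c=9.
\end{equation}
The largest variance of the sums that define $g_x$ is $\|w\|_2^2v_+(x)/(n-1)$, and it can be of smaller order than the square of the minimum in \eqref{eq:MS}. For independent observations, the inequalities of Bousquet \cite{Bou} and Klein and Rio \cite{KR} do involve the largest variance, with the constant of the central limit theorem. Our first result shows that this remains true for the bootstrap, and it also sharpens \eqref{eq:MS}.

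\begin{theorem}\label{th:boot}
Let $u>0$ and define
\[
\varepsilon_n=\min\Big\{1,\frac{12}n\Big\},\qquad v=\frac{\|w\|_2^2\,v_+(x)}{n-1}+8\Delta_w\,\overline g .
\]
Each of the following inequalities holds with probability at least $1-e^{-u}$:
\begin{align}
g_x(\sigma)-\overline g&\le\sqrt{2u}\,\min\big\{\Delta_w\sqrt{v_+(x)},\ \sqrt{1+\varepsilon_n}\,\|w\|_2\big\},\label{eq:b1}\\
g_x(\sigma)-\overline g&\le\sqrt{2vu}+8\Delta_wu,\label{eq:b2}\\
g_x(\sigma)-\overline g&\ge-\sqrt{2vu}-14\Delta_wu.\label{eq:b3}
\end{align}
\end{theorem}

Thus \eqref{eq:MS} holds with $c=2$ for all $n$, and with $c=\sqrt2+O(1/n)$. No $c<\sqrt2$ works for all large $n$. Inequalities \eqref{eq:b2} and \eqref{eq:b3} are instances of Theorem \ref{th:bennett} below, which covers all suprema of permutation sums and gives Poisson-type tails as well.

The main tool concerns arbitrary functions of a permutation. Let $\tau_{ij}$ be the transposition of $i$ and $j$, with $\tau_{ii}$ the identity. For $g:\Sn\to\R$ and $f:\Sn\to(0,\infty)$, put
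\[
V_+(g)(\sigma)=\frac1n\sum_{i,j=1}^n\big(g(\sigma)-g(\sigma\tau_{ij})\big)_+^2,\qquad \Ent(f)=\EE[f\log f]-\EE[f]\log\EE[f].
\]

\begin{theorem}\label{th:ent}
For every $n\ge2$ and every $g:\Sn\to\R$,
\[
\Ent(e^g)\le\frac14\,\EE\big[e^gV_+(g)\big].
\]
For each $n$, the constant $1/4$ is the smallest possible.
\end{theorem}

The best earlier constant that we know of is $1$. It follows from the modified log-Sobolev inequality for random transpositions of Gao and Quastel \cite{GQ} and Bobkov and Tetali \cite{BT}, which underlies the concentration results of \cite{APS,SS,Pol}. The exchangeable pair method of \cite{MS} leads to the constant $9.5$ in a closely related bound, see Corollary \ref{cor:ES}. The loss of a factor $4$ matters here, since it would multiply the variance in \eqref{eq:b2} and \eqref{eq:b3}.

We prove Theorem \ref{th:ent} by differentiating along the random transposition semigroup, in the manner of Bakry and \'Emery \cite{BE}. The reduction of such computations to commuting pairs and to copies of $\mathfrak S_3$ is known: see Caputo \cite{Cap} for the spectral gap and Erbar, Maas and Tetali \cite{EMT} for entropic curvature, and see \cite{CDP} for the discrete Bakry--\'Emery approach to entropy decay. What is new is the functional that we differentiate and the six-point inequality that it satisfies (Lemma \ref{lem:six}).

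We do not claim that the lower-order constants are optimal. In particular, the expected supremum enters the variance factor of Theorem \ref{th:bennett} with the coefficient $4$, where Bousquet's inequality has $2$, and we do not know whether $2$ is attainable.

Section \ref{sec:sums} introduces permutation sums and reviews what is known about them. Sections \ref{sec:ent} and \ref{sec:var} are devoted to the entropy inequality and to the bounds with exact variance. Section \ref{sec:boot} derives Theorem \ref{th:boot} and discusses its sharpness, and Section \ref{sec:test} treats the two-sample test. The longer computations are collected in the Supplementary Material (Section \ref{sec:supp}).

\section{The bootstrap process as a supremum of permutation sums}\label{sec:sums}

Let $\cA$ be a non-empty bounded set of real $n\times n$ matrices, all of whose rows and columns sum to zero. Define
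\[
S_a(\sigma)=\sum_{i=1}^na_{i\sigma(i)},\qquad Z(\sigma)=\sup_{a\in\cA}S_a(\sigma),
\]
together with
\[
s^2=\sup_{a\in\cA}\frac1{n-1}\sum_{i,j}a_{ij}^2,\qquad B=\sup_{a\in\cA}\max_{i,j,k,l}|a_{ik}+a_{jl}-a_{il}-a_{jk}|.
\]
Every centered permutation sum can be written as $S_a$ for such a matrix. By Hoeffding's variance formula, $s^2=\sup_a\var(S_a)$. Moreover $\EE[Z]\ge0$, and a transposition changes $Z$ by at most $B$. We may assume that $\cA$ is closed, and we choose for each $\pi\in\Sn$ a matrix $\hat a(\pi)\in\cA$ attaining $Z(\pi)$. The bootstrap supremum $g_x$ corresponds to $a_{ij}=(t(x_i)-\overline t_x)w_j$, for which
\begin{equation}\label{eq:dict}
s^2=\frac{\|w\|_2^2\,v_+(x)}{n-1},\qquad B\le2\Delta_w .
\end{equation}

For a single sum, Goldstein and I\c{s}lak \cite{GI} proved a Bernstein inequality with the exact variance, and Polaczyk \cite{Pol} a Bennett inequality up to constants. For suprema, \cite{Pol} contains an upper Bernstein bound whose variance factor is $64\,\EE[\sup_a\sum_ia_{i\sigma(i)}^2]$. More is known for sampling without replacement, which corresponds to weights taking two values. Tolstikhin, Blanchard and Kloft \cite{TBK} obtain Bousquet's constants, but around the mean of the process sampled \emph{with} replacement. The upper bounds of Polaczyk \cite{Pol} (Bennett) and Yang \cite{Yang} (Bernstein) are centered at $\EE[Z]$, but they lose a constant factor in the variance and involve the supremum of the squared functions.

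Throughout, $[n]=\{1,\dots,n\}$, sums over $\tau$ run over the $\binom n2$ transpositions, and
\[
h^\tau(\sigma)=h(\sigma\tau),\qquad Lh=\sum_\tau(h^\tau-h),\qquad\langle h,h'\rangle=\EE[hh'].
\]
For $K\subset[n]$, we denote by $\mathfrak S(K)$ the subgroup of permutations supported by $K$. We will use the following fact twice.

\begin{lemma}\label{lem:central}
Let $\rho$ be a random permutation whose law is invariant under conjugation, and let $Qh(\pi)=\EE[h(\pi\rho)]$. Then $Q$ is self-adjoint, $(Qh)^\tau=Q(h^\tau)$, and for all $a\in\cA$,
\[
QS_a=(1-\kappa)S_a,\qquad\text{where }\kappa=\frac{\EE[\#\{i:\rho(i)\ne i\}]}{n-1}.
\]
\end{lemma}

\begin{proof}
Both $\rho^{-1}$ and $\tau\rho\tau$ have the law of $\rho$, which gives the first two claims. For the last one, use $\PP(\rho(i)=j)=(1-\kappa)\ind\{i=j\}+\kappa/n$ and the fact that the rows of $a$ sum to zero.
\end{proof}

\section{An optimal entropy inequality}\label{sec:ent}

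\subsection{Proof steps for Theorem \ref{th:ent}}

For $x,y>0$ and $f:\Sn\to(0,\infty)$, set
\[
\Phi(x,y)=\frac12\max(x,y)\log^2\frac xy,\qquad\Psi(x,y)=(x-y)\log\frac xy,\qquad \cD(f)=\sum_\tau\EE\big[\Phi(f,f^\tau)\big].
\]
Since $\cD(f)=\frac n2\EE[fV_+(\log f)]$, the inequality to be proved is
\begin{equation}\label{eq:entD}
\Ent(f)\le\frac{\cD(f)}{2n}.
\end{equation}
The function $\Phi$ is symmetric and $C^1$, with $\partial_x\Phi(x,y)=\alpha(\log(x/y))$, where
\[
\alpha(r)=\begin{cases}r+r^2/2,&r\ge0,\\ re^{-r},&r\le0,\end{cases}
\qquad k(r):=\alpha'(r)=\begin{cases}1+r,&r\ge0,\\(1-r)e^{-r},&r\le0.\end{cases}
\]
Note that $k$ is convex, that $k\ge1$ and that $k(-r)=e^rk(r)$.

\subsubsection{Two local inequalities}

Consider a cycle of length four, on which a function $g$ takes the successive values $p_1,q_1,p_2,q_2$. With $f=e^g$, define
\[
C(p_1,p_2;q_1,q_2)=\frac12\sum_{v}\sum_{(u,u')}\alpha\big(g(v)-g(u)\big)\big(f(v)-f(u')\big),
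\]
where $v$ runs over the four vertices and $(u,u')$ over the two orderings of the neighbors of $v$. This quantity is unchanged when $p$ and $q$ are exchanged.

\begin{lemma}\label{lem:four}
With $\overline q=(q_1+q_2)/2$, we have $C(p_1,p_2;q_1,q_2)\ge C(p_1,p_2;\overline q,\overline q)\ge0$.
\end{lemma}

\begin{proof}
Let $\delta=p_1+p_2-q_1-q_2$ and $\gamma_{ij}=p_i-q_j$. Collecting the coefficients of the values of $f$ gives
\[
2C=\sum_{i,j}\Big\{e^{p_i}\big[\alpha(\gamma_{ij})-\alpha(\gamma_{ij}-\delta)\big]-e^{q_j}\big[\alpha(\delta-\gamma_{ij})-\alpha(-\gamma_{ij})\big]\Big\}.
\]
Since $e^{q_j}k(r-\gamma_{ij})=e^{p_i-r}k(\gamma_{ij}-r)$, this reads
\[
2C=\sum_{i,j}e^{p_i}\int_0^\delta k(p_i-q_j-r)(1-e^{-r})\,dr .
\]
Whatever the sign of $\delta$, the positive convex function $k$ is integrated against a non-negative measure. Jensen's inequality in the index $j$ concludes the proof.
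\end{proof}

\begin{lemma}\label{lem:six}
For all $p,q\in\R^3$,
\[
\sum_{i<i'}\sum_{j<j'}C(p_i,p_{i'};q_j,q_{j'})\ge\sum_{i,j=1}^3\Psi(e^{p_i},e^{q_j}).
\]
\end{lemma}

When $\sum_ip_i=\sum_jq_j$, the two sides agree to second order at the origin, so that there is no room for crude estimates. The proof is given in Section \ref{ssec:six}.

\subsubsection{The semigroup argument}

\begin{proof}[Proof of Theorem \ref{th:ent}]
Let $f_t=e^{tL}f$ and $g_t=\log f_t$, and drop the index $t$. We have
\[
-\frac d{dt}\Ent(f)=I:=\frac12\sum_\tau\EE[\Psi(f,f^\tau)],\qquad-\frac d{dt}\cD(f)=2\sum_{\tau,\tau'}J(\tau,\tau'),
\]
where $J(\tau,\tau')=\EE[\alpha(g-g^\tau)(f-f^{\tau'})]$. We split the last sum in three parts.

\emph{Equal transpositions.} Since $\alpha'\ge1$,
\[
J(\tau,\tau)=\tfrac12\EE\big[\big(\alpha(g-g^\tau)-\alpha(g^\tau-g)\big)(f-f^\tau)\big]\ge\EE[\Psi(f,f^\tau)].
\]
These terms contribute at least $2I$.

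\emph{Disjoint transpositions.} Each left coset of $\{\mathrm{Id},\tau,\tau',\tau\tau'\}$ is a cycle of length four, and $J(\tau,\tau')+J(\tau',\tau)$ is the average of $C/2$ over these cosets. It is non-negative by Lemma \ref{lem:four}.

\emph{Overlapping transpositions.} Such a pair lies in $\mathfrak S(T)$ for a unique set $T$ of three indices. On a left coset of $\mathfrak S(T)$, the edges $\{\sigma,\sigma\tau\}$ with $\tau\in\mathfrak S(T)$ form the complete bipartite graph $K_{3,3}$. Let $p$ and $q$ be the values of $g$ on its two sides. Each path of length two lies in exactly two of the nine four-cycles. Hence the sum of $\alpha(g-g^\tau)(f-f^{\tau'})$, over the coset and over $\tau\ne\tau'$ in $\mathfrak S(T)$, is the left-hand side in Lemma \ref{lem:six}. Averaging over cosets, we get
\[
\sum_{\tau\ne\tau'\in\mathfrak S(T)}J(\tau,\tau')\ge\frac12\sum_{\tau\in\mathfrak S(T)}\EE[\Psi(f,f^\tau)].
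\]
Each transposition lies in $n-2$ groups $\mathfrak S(T)$, so these terms contribute at least $(n-2)I$.

Altogether, $-\frac d{dt}\cD(f_t)\ge-2n\frac d{dt}\Ent(f_t)$. As $f_t$ tends to a positive constant, integrating over $t\ge0$ gives \eqref{eq:entD}.

For optimality, let $h(\sigma)=\ind\{\sigma(1)=1\}-1/n$. Then $Lh=-nh$, so that $\EE[V_+(h)]=\frac2n\langle h,-Lh\rangle=2\var(h)$. Since $\Ent(e^{\epsilon h})\sim\epsilon^2\var(h)/2$, the ratio of the two sides in Theorem \ref{th:ent} tends to one for $g=\epsilon h$, $\epsilon\to0$.
\end{proof}

\subsection{Exponential moments}

The passage from entropy to exponential moments is standard \cite[Chapter 6]{BLM}. It uses the duality bound $\EE[fh]\le\Ent(f)+\log\EE[e^h]$, valid when $\EE[f]=1$.

\begin{corollary}\label{cor:ES}
For every $g:\Sn\to\R$ and $\theta\ge0$,
\[
\EE\big[e^{\theta(g-\EE[g])}\big]\le\min\Big\{e^{\theta^2\|V_+(g)\|_\infty/4},\ \EE\big[e^{0.36\,\theta^2V_+(g)}\big]\Big\}.
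\]
In particular, $\PP(g-\EE[g]\ge t)\le\exp(-t^2/\|V_+(g)\|_\infty)$ for $t>0$ and non-constant $g$.
\end{corollary}

\begin{proof}
By scaling, take $\theta=1$. Let $f_\lambda=e^{\lambda g}/\EE[e^{\lambda g}]$ and $H_\lambda=\Ent(f_\lambda)$. Then $\log\EE[e^{g-\EE[g]}]=\int_0^1\lambda^{-2}H_\lambda\,d\lambda$, and Theorem \ref{th:ent} gives $H_\lambda\le\lambda^2\EE[f_\lambda V_+(g)]/4$. The first bound follows. With $M=\log\EE[e^{0.36V_+(g)}]$, duality gives $1.44\,H_\lambda\le\lambda^2(H_\lambda+M)$. It remains to note that $\int_0^1(1.44-\lambda^2)^{-1}d\lambda=\frac5{12}\log11<1$.
\end{proof}

The second bound appears in \cite[Section 4]{MS} with $9.5$ in place of $0.36$, for $n\ge34$. Suppose now that $g$ depends only on the set $\sigma([m])$ and that
\[
\sum_{i\le m<j}\big(g(\sigma)-g(\sigma\tau_{ij})\big)_+^2\le\Sigma^2\quad\text{for all }\sigma .
\]
Then $V_+(g)\le2\Sigma^2/n$, and our tail bound is $\exp(-nt^2/(2\Sigma^2))$. The inequality of Bobkov and Tolstikhin \cite{Bob,Tol} gives $\exp(-(n+2)t^2/(8\Sigma^2))$.

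Our exponent cannot be increased by a constant factor, even in this special case. For even $n$, let $H=\#\{i\le n/2:\sigma(i)\le n/2\}$ and $g=\min\{H,n/4+n^{2/3}\}$. Exactly $H^2$ transpositions decrease $H$, each by one, so $\|V_+(g)\|_\infty\le(1+o(1))n/8$. On the other hand, $(g-\EE[g])/\sqrt n$ converges in law to $\mathcal N(0,1/16)$.

\section{Concentration with the exact variance}\label{sec:var}

Let $\phi(y)=e^y-1-y$ and $\phi^*(y)=(1+y)\log(1+y)-y$.

\begin{theorem}\label{th:bennett}
In the setting of Section \ref{sec:sums}, assume that $B>0$ and let
\[
v=s^2+4B\,\EE[Z],\qquad\Lambda(\lambda)=\log\EE\big[e^{\lambda(Z-\EE[Z])}\big].
\]
Then
\begin{align}
\Lambda(\lambda)&\le\frac{v\lambda^2}{2(1-4B\lambda)}&&\text{for }0\le\lambda<\frac1{4B},\label{eq:up}\\
\Lambda(-\lambda)&\le\frac{v\lambda^2}{2(1-7B\lambda)}&&\text{for }0\le\lambda<\frac1{7B},\label{eq:low}\\
\Lambda(\lambda)&\le\frac v{(50B)^2}\,\phi(50B|\lambda|)&&\text{for all }\lambda\in\R.\label{eq:poi}
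\end{align}
In particular, $\var(Z)\le v$, and for $t\ge0$ both $\PP(Z\ge\EE[Z]+t)$ and $\PP(Z\le\EE[Z]-t)$ are at most
\[
\exp\Big(-\frac v{(50B)^2}\,\phi^*\Big(\frac{50Bt}v\Big)\Big).
\]
\end{theorem}

The last two claims follow from \eqref{eq:poi}, by letting $\lambda\to0$ and by Chernoff's bound. By homogeneity, we assume in the proofs that $B\le1$, and we establish the bounds with $B$ replaced by $1$. For $\lambda\ne0$, put
\[
f=\frac{e^{\lambda Z}}{\EE[e^{\lambda Z}]},\qquad W=\frac{\cD(f)}{n\lambda^2}.
\]
Then $\EE[fZ]=\EE[Z]+\Lambda'(\lambda)$, and \eqref{eq:entD} becomes
\begin{equation}\label{eq:herbst}
\lambda\Lambda'(\lambda)-\Lambda(\lambda)\le\frac{\lambda^2}2W.
\end{equation}

\subsection{A coupling with two transpositions}

In the independent case \cite{Bou}, the increment in one coordinate is compared with the value of a maximizer that does not see this coordinate. We imitate this by refreshing two values of the permutation, a device familiar from the combinatorial central limit theorem \cite{Bol}.

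Let $I$ and $K$ be independent and uniform on $[n]$. Given $(I,K)$, let $J$ and $M$ be independent and uniform on $[n]\setminus\{I\}$. Let $\pi$ be a uniform permutation, independent of these indices, and set
\[
\rho=\tau_{IK}\tau_{JM},\qquad\sigma=\pi\rho,\qquad\sigma'=\sigma\tau_{IJ},\qquad d=Z(\sigma)-Z(\sigma').
\]
The permutation $\sigma$ is uniform and independent of $(I,J)$. Hence
\begin{equation}\label{eq:W}
W=\frac{n-1}2\,\EE\big[\max\{f(\sigma),f(\sigma')\}\,d_+^2\big].
\end{equation}
The law of $\rho$ is invariant under conjugation. Let $Q$ and $\kappa$ be as in Lemma \ref{lem:central}. Since $\rho$ moves at most four points, $0\le(n-1)\kappa\le4$.

\begin{lemma}\label{lem:coupling}
We have
\[
\frac{n-1}2\,\EE\big[f(\pi)d_+^2\big]\le s^2+(n-1)\kappa\,\EE[fZ]+(n-1)\,\EE\big[f(\pi)\big(Z(\sigma)-Z(\pi)\big)\big].
\]
If $\cA$ is a singleton, the left-hand side is at most $s^2$.
\end{lemma}

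\begin{proof}
Write $a=\hat a(\pi)$, $\delta=S_a(\sigma)-S_a(\sigma')$ and $R=Z(\sigma)-S_a(\sigma)\ge0$. We have $d\le\delta+R$ and $d\le1$, so that
\[
d_+^2\le\delta_+^2+2d_+(d_+-\delta_+)\le\delta_+^2+2R.
\]
Since $\rho(I)=K$ and $\rho(J)=\tau_{IK}(M)$, the pair $(\sigma(I),\sigma(J))$ is uniform among ordered pairs of distinct indices, conditionally on $(\pi,I,J)$. Given $\pi$, the variable $\delta$ is therefore symmetric, and
\[
\EE[\delta^2\mid\pi]=\frac{\sum_{i,j,k,l}(a_{ik}+a_{jl}-a_{il}-a_{jk})^2}{n^2(n-1)^2}=\frac{4\sum_{i,k}a_{ik}^2}{(n-1)^2}\le\frac{4s^2}{n-1}.
\]
Thus $\frac{n-1}2\EE[\delta_+^2\mid\pi]\le s^2$. By Lemma \ref{lem:central}, $\EE[R\mid\pi]=\EE[Z(\sigma)\mid\pi]-(1-\kappa)Z(\pi)$. Multiplying by $f(\pi)$ and integrating gives the result. For a singleton, $R=0$.
\end{proof}

\subsection{The upper tail}

Let $\lambda>0$. On the event $\{d>0\}$, the maximum in \eqref{eq:W} is $f(\sigma)\le e^{2\lambda}f(\pi)$. The last term in Lemma \ref{lem:coupling} is non-positive by the rearrangement inequality, because $Z(\sigma)$ and $Z(\pi)$ have the same law and $f$ is an increasing function of $Z$. As $\EE[fZ]\ge\EE[Z]\ge0$, we obtain
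\begin{equation}\label{eq:Wup}
e^{-2\lambda}W\le s^2+4\EE[fZ]=v+4\Lambda'(\lambda).
\end{equation}
Together with \eqref{eq:herbst}, this gives $(1-2\lambda)(\lambda\Lambda'-\Lambda)\le\frac{\lambda^2}2(v+4\Lambda')$. Since $\Lambda\ge0$, it follows that
\[
\frac d{d\lambda}\,\frac{(1-4\lambda)\Lambda(\lambda)}\lambda=\frac{\lambda(1-4\lambda)\Lambda'-\Lambda}{\lambda^2}\le\frac v2 .
\]
Integrating from $0$ proves \eqref{eq:up}. Inequalities \eqref{eq:low} and \eqref{eq:poi} each need one more ingredient, and are proved in Sections \ref{ssec:low} and \ref{ssec:poi}.

\section{Deviation bounds for the bootstrap}\label{sec:boot}

The second term of the minimum in \eqref{eq:b1} comes from Maurey's martingale method \cite{Mau}, with a suitable order of exposure. The proof is in Section \ref{ssec:hoeff}.

\begin{proposition}\label{prop:hoeff}
For all $\lambda\in\R$, $\ \log\EE\big[e^{\lambda(g_x(\sigma)-\overline g)}\big]\le(1+\varepsilon_n)\|w\|_2^2\lambda^2/2$.
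\end{proposition}

For a single sum, bounds of this form are due to Barber \cite{Bar}, with an excess of order $(\log n)/n$, and to Lee and Kim \cite{LK}, with the smaller excess $3/(2n)+O(n^{-2})$.

\begin{proof}[Proof of Theorem \ref{th:boot}]
As in \cite{MS}, let $z$ be a point of the closure of $\{(t(x_i))_i:t\in\cT\}$ attaining $g_x(\sigma)$. Then $g_x(\sigma)-g_x(\sigma\tau_{ij})\le(w_{\sigma(i)}-w_{\sigma(j)})(z_i-z_j)$, whence
\[
V_+(g_x)\le\frac{\Delta_w^2}n\sum_{i,j}(z_i-z_j)^2\le2\Delta_w^2v_+(x).
\]
Corollary \ref{cor:ES} and Proposition \ref{prop:hoeff} now give \eqref{eq:b1}. A bound $\Lambda(\lambda)\le v\lambda^2/(2(1-c\lambda))$ on $[0,1/c)$ implies that the deviation exceeds $\sqrt{2vu}+cu$ with probability at most $e^{-u}$ \cite[Section 2.4]{BLM}. Hence \eqref{eq:b2} and \eqref{eq:b3} follow from \eqref{eq:dict}, \eqref{eq:up} and \eqref{eq:low}.
\end{proof}

Theorem \ref{th:boot} applies to any exchangeable weight vector with sum zero, conditionally on its order statistics. Let us comment on its sharpness.

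\emph{The leading constants.} Let $n$ be even, let $\cT=\{t\}$, and let $w$ and $(t(x_i))_i$ be vectors of signs with sum zero. The minimum in \eqref{eq:MS} is $\sqrt n$, and $g_x(\sigma)/\sqrt n$ converges to a standard normal variable. Letting $n\to\infty$ and then $u\to\infty$ shows that the factor $\sqrt2$ is optimal in \eqref{eq:b1}--\eqref{eq:b3}. The variance is $n^2/(n-1)$, so the order $1/n$ of $\varepsilon_n$ is optimal in Proposition \ref{prop:hoeff}, as is the value $\varepsilon_2=1$. In Theorem \ref{th:bennett}, singletons show that the coefficient of $s^2$ is optimal for every $n$.

\emph{The expected supremum is needed in $v$.} Let $m=\lfloor\sqrt n\rfloor$ and $w_j=\ind\{j\le m\}-m/n$. Let the $x_i$ be distinct and let $\cT$ consist of the indicators of the points $x_1,\dots,x_m$. Then $s^2\le m/n\to0$. However, $g_x(\sigma)+m/n$ is the indicator of the event $\sigma([m])\cap[m]\ne\emptyset$, whose probability tends to $1-e^{-1}$.

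\emph{The gain can be unbounded.} Let $w_j=\ind\{j\le pn\}-p$, with $pn$ an integer, and let $\cT$ consist of indicators of sets containing a proportion $p'$ of the sample, where $p,p'\le1/2$. The bound \eqref{eq:MS} is of order $\sqrt{n\min(p,p')u}$. The bound \eqref{eq:b2} is of order $\sqrt{npp'u}$ as soon as $\overline g$ and $u$ are $O(npp')$.

\section{Application: permutation two-sample testing}\label{sec:test}

Let $x$ be the concatenation of two samples of sizes $n_1$ and $n_2$, with $n=n_1+n_2$. Let $w$ have $n_1$ coordinates equal to $1/n_1$, followed by $n_2$ coordinates equal to $-1/n_2$. The permutation test at level $\beta\in(0,1)$ compares $g_x(\mathrm{Id})$ with the smallest $(1-\beta)$-quantile $q_\beta$ of $g_x(\sigma)$. Here $\Delta_w=\|w\|_2^2=\eta$, where $\eta=1/n_1+1/n_2$. Theorem \ref{th:boot} gives the following bound on the threshold.

\begin{corollary}
Let $\hat s^2=v_+(x)/(n-1)$ and $u=\log(1/\beta)$. Then
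\[
q_\beta\le\overline g+\min\Big\{\sqrt{2\eta u\min\{\eta v_+(x),1+\varepsilon_n\}},\ \sqrt{2\eta u(\hat s^2+8\overline g)}+8\eta u\Big\}.
\]
\end{corollary}

The power analysis of \cite{MS} rests on the deviation term $\sqrt{8\eta u\min\{\eta v_+(x),1\}}$. Its variance-dependent part involves $\eta v_+(x)=\hat s^2n(n-1)/(n_1n_2)$, which is large for unbalanced samples. When $\overline g$ and $\eta u$ are small compared with $\hat s^2$, our deviation term is close to $\hat s\sqrt{2\eta u}$, whatever the ratio $n_1/n_2$.

\section{Supplementary material}\label{sec:supp}

\subsection{Proof of Lemma \ref{lem:six}}\label{ssec:six}

We will use twice the elementary inequality
\begin{equation}\label{eq:tanh}
(2-r)e^r\le2+r\qquad(r\ge0),
\end{equation}
which is equivalent to $\tanh(r/2)\le r/2$.

The statement is symmetric in $p$ and $q$, invariant under reordering either vector, and invariant under adding a constant to all six numbers. We may thus assume that
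\[
p_1\ge p_2\ge p_3,\qquad q_1\ge q_2\ge q_3,\qquad p_2+p_3\le q_2+q_3,\qquad q_1+q_2+q_3=0 .
\]
Put $m=-(p_2+p_3)/2$. Then $0\le q_1\le2m$ and $p_1\ge-m\ge p_3$. With $x_i=e^{p_i}$, define
\[
\cC(\zeta)=\sum_{i<i'}C(p_i,p_{i'};\zeta,\zeta),\qquad F(y)=\cC(-y/2)-\sum_i\Psi(x_i,e^y).
\]
The mean of two coordinates of $q$ is $-1/2$ times the third. By Lemma \ref{lem:four}, it is therefore enough to prove that $\sum_jF(q_j)\ge0$. We show that $\sum_jF(q_j)\ge3F(0)$ in Steps 1 and 2, and that $F(0)\ge0$ in Steps 3 and 4.

\paragraph{Step 1: a lower bound on $F''$.}
Write $z=e^\zeta$, $a_i=p_i-\zeta$, $b_i=-a_i$ and $X_i=\sum_{i'\ne i}x_{i'}$. By the definition of $C$,
\begin{equation}\label{eq:Ti}
\cC(\zeta)=\sum_iT_i,\qquad T_i=2\alpha(a_i)(x_i-z)+\alpha(-a_i)(2z-X_i).
\end{equation}
Explicitly,
\[
T_i=\begin{cases}a_i^2(x_i-z)-2a_iz+a_ix_iX_i/z&\text{if }a_i\ge0,\\ 2b_iz^2/x_i+b_i^2z-(b_i+b_i^2/2)X_i&\text{if }b_i\ge0.\end{cases}
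\]
The function $\cC$ is $C^1$, and it is smooth away from the points $p_i$. With $\omega(r)=(1+r)e^r$, differentiating twice in $\zeta$ gives
\[
\frac{T_i''}z=\begin{cases}2e^{a_i}+2+2a_i-a_i^2+(a_i+2)e^{a_i}X_i/z&\text{if }a_i>0,\\ 8\omega(b_i)+b_i^2+4b_i+2-X_i/z&\text{if }b_i>0.\end{cases}
\]
On $[0,\infty)$, $\omega$ is increasing and $\omega''\ge3$. Let $\zeta>-m$ be distinct from the $p_i$, and set $b=\zeta+m=(b_2+b_3)/2$, so that $b_3\ge b>0$. We claim that
\begin{equation}\label{eq:claim}
\frac{\cC''(\zeta)}z+4(p_1+m)e^{-3\zeta}\ge16\omega(b)+8+4b .
\end{equation}
The second term on the left is non-negative, and it is only needed in the last of the three following cases.

\emph{Case $\zeta>p_1$.} Here $\sum_iX_i/z\le6$, so by convexity $\cC''/z\ge8+16\omega(b)+8b$.

\emph{Case $p_1>\zeta>p_2$.} Write $a=a_1$. We have $(X_2+X_3)/z\le2e^a+2$ and $e^aX_1/z\ge2e^{a-b}\ge2(1+a-b)$. Hence
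\begin{align*}
\cC''/z&\ge2+2a-a^2+2(a+2)(1+a-b)+16\omega(b)+2b^2+8b+2\\
&=16\omega(b)+8+4b+8a+(a-b)^2+b^2 .
\end{align*}

\emph{Case $p_2>\zeta$.} Here $X_3/z=e^{a_1}+e^{a_2}$. For $i=1,2$, we have $X_i/z\ge1+e^{-b_3}$ and $(a_i+2)e^{a_i}\ge2+a_i^2$, so that $T_i''/z-e^{a_i}\ge5+2e^{-b_3}$. Since $b_3\ge2b$,
\[
\cC''/z\ge12+4e^{-b_3}+4b_3+8\omega(b_3)\ge16+8\omega(2b)\ge8+16\omega(b)+24b^2 ,
\]
where we used $\omega(2b)+\omega(0)-2\omega(b)\ge3b^2$. Moreover $p_1+m\ge b$ and $\zeta\le b$, so that $4(p_1+m)e^{-3\zeta}\ge4b(1-3b)$. This proves \eqref{eq:claim}.

By \eqref{eq:tanh}, the right-hand side of \eqref{eq:claim} is at least $(24+12b)e^b$. Take $\zeta=-y/2$, so that $e^y=ze^{-3\zeta}$ and $ze^b=e^{m-y}$. Except at finitely many points of $(-\infty,2m]$, we obtain
\[
F''(y)=\tfrac14\cC''(-y/2)-e^y(6+3y+2m-p_1)\ge e^{m-y}\big(6+3m-\tfrac32y\big)-e^y(6+3m+3y).
\]
The last expression is $3G''(y)$, where
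\[
G(y)=e^{m-y}(1+m-y/2)-e^y(m+y)-1 .
\]
Thus $F-3G$ is convex on $(-\infty,2m]$. By Jensen's inequality, $\sum_jF(q_j)-3F(0)\ge3\sum_jG_0(q_j)$, where $G_0=G-G(0)$.

\paragraph{Step 2: $\sum_jG_0(q_j)\ge0$.}
The function $G_0$ is convex on $(-\infty,0]$, and we use the half-convex function device of \cite{CB}. Let $0\le r\le m$ and $t=e^r$. Then
\[
G_0(2r)+2G_0(-r)=e^m\big[(1+m)(2t+t^{-2}-3)+r(t-t^{-2})\big]-m(t^2+2t^{-1}-3)-2r(t^2-t^{-1}).
\]
The square bracket is non-negative, so replacing $e^m$ by $t$ gives the lower bound
\[
2t^2-3t+t^{-1}+m\,\frac{(t-1)^3}t-r(t^2-t^{-1}).
\]
Replacing $m$ by $r$ lowers it further to
\[
(t-1)(2t-1-t^{-1}-3r)=(t-1)\big(\phi(r)+2(\sinh r-r)\big)\ge0 .
\]
Hence $G_0(y)\ge-2G_0(-y/2)$ for $0\le y\le2m$. If $q_2\le0$, convexity gives
\[
G_0(q_2)+G_0(q_3)\ge2G_0(-q_1/2)\ge-G_0(q_1).
\]
If $q_2>0$, convexity and $G_0(0)=0$ give
\[
G_0(q_3)=G_0(-q_1-q_2)\ge2G_0(-q_1/2)+2G_0(-q_2/2)\ge-G_0(q_1)-G_0(q_2).
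\]

\paragraph{Step 3: an inequality in two variables.}
For $a,b\ge0$, define
\begin{gather*}
N(a,b)=ae^a(1-e^{-b})+(b+b^2/2)(e^a-1),\\
R_1(a)=(a+a^2)(e^a-1)-a^2=\sum_{r\ge3}\frac{ra^r}{(r-1)!},\qquad R_2(b)=b(e^b-1)-b^2=\sum_{r\ge3}\frac{b^r}{(r-1)!}.
\end{gather*}
We claim that
\begin{equation}\label{eq:N}
N(a,b)\le2ab+\min\big\{\tfrac12R_1(a)+2R_2(b),\ R_1(a)+R_2(b)\big\}.
\end{equation}
We may assume that $a>0$. With $t=b/a$, expanding the exponentials gives
\[
N(a,b)=2ab+\sum_{r\ge3}\frac{a^r\nu_r}{(r-1)!},\qquad\nu_r=1-(1-t)^{r-1}+t+\frac{r-1}2t^2 .
\]
It suffices to show that $\nu_r\le\min\{r/2+2t^r,\ r+t^r\}$ for every integer $r\ge3$.

If $t=1+y$ with $y\ge0$, the binomial formula yields
\[
\nu_r\le\frac{r+3}2+ry+\frac{r-1}2y^2+y^{r-1}\le\frac{r+1}2+t^r,
\]
which is at most each of the two bounds. If $t=1-y$ with $0\le y\le1$, the minimum is $r/2+2t^r$, and
\[
\Pi:=2(r/2+2t^r-\nu_r)=4t^r+2y^{r-1}+2ry-(r-1)y^2-3 .
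\]
For $r=3$, $\Pi=4t^3-6t+3\ge3-2\sqrt2>0$. Let $r\ge4$. If $y\ge2/r$, then
\[
2ry-(r-1)y^2\ge4-4(r-1)/r^2>3,
\]
because the left-hand side increases on $[0,1]$. If $y\le2/r$, put $\xi=1-ry/4\ge0$. Bernoulli's inequality gives $t^r\ge\xi^4$, and $(r-1)y^2\le3(1-\xi)^2$. Therefore
\[
\Pi\ge4\xi^4-3\xi^2-2\xi+2=4\big(\xi^2-\tfrac9{16}\big)^2+\tfrac32\big(\xi-\tfrac23\big)^2+\tfrac{13}{192}>0 .
\]

\paragraph{Step 4: $F(0)\ge0$.}
By \eqref{eq:Ti}, $F(0)=\sum_iU(p_i)+\sum_{i<i'}\Gamma(p_i,p_{i'})$, where
\[
U(y)=(2\alpha(y)-y)(e^y-1),\qquad\Gamma(y,y')=-\alpha(-y)(e^{y'}-1)-\alpha(-y')(e^y-1).
\]
Let $\chi(b)=1-e^{-b}$. For $a,a',b,b'\ge0$, we have
\begin{gather*}
U(a)=a^2+R_1(a),\qquad U(-b)=2b^2+2R_2(b)-b\chi(b)\ge b^2+2R_2(b),\\
\Gamma(a,a')\ge2aa',\qquad\Gamma(a,-b)=-N(a,b),\qquad\Gamma(-b,-b')=\alpha(b)\chi(b')+\alpha(b')\chi(b).
\end{gather*}
Recall that $p_3\le0$. If $p_1\le0$, all the terms of $F(0)$ are non-negative. If $p=(a,a',-b)$, the second bound in \eqref{eq:N} gives $F(0)\ge(a+a'-b)^2$.

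It remains to treat $p=(a,-b,-b')$ with $y=b'-b\ge0$. Using $(1+b+y/2)e^{-b}\le1+y/2$ and then \eqref{eq:tanh}, we find
\[
\big(\alpha(b')-\alpha(b)\big)\big(\chi(b')-\chi(b)\big)=y(1+b+y/2)e^{-b}(1-e^{-y})\le y^2 .
\]
Since $\alpha(b)\ge b$, it follows that $\Gamma(-b,-b')\ge b\chi(b)+b'\chi(b')-(b-b')^2$. The first bound in \eqref{eq:N} then gives
\[
F(0)\ge a^2+2b^2+2b'^2-(b-b')^2-2a(b+b')=(a-b-b')^2 .
\]
This completes the proof of Lemma \ref{lem:six}.\qed

\subsection{Proof of the lower tail bound \eqref{eq:low}}\label{ssec:low}

We first show that the operator $Q$ of Section \ref{sec:var} satisfies, in the sense of quadratic forms,
\begin{equation}\label{eq:QL}
1-Q\le\frac4{n^2}(-L).
\end{equation}
Identify $\tau$ with the operator $h\mapsto h^\tau$. Then $Q=\frac1n\sum_iQ_iQ_i'$, where
\[
Q_i=\frac1n\sum_k\tau_{ik},\qquad Q_i'=\frac1{(n-1)^2}\sum_{j,l\ne i}\tau_{jl}.
\]
These are self-adjoint contractions. They commute, because $Q_i$ commutes with every permutation fixing $i$. Hence $(1-Q_i)(1-Q_i')\ge0$, that is, $1-Q_iQ_i'\le(1-Q_i)+(1-Q_i')$. The averages over $i$ of the last two terms are $\frac2{n^2}(-L)$ and $\frac{2(n-2)}{n(n-1)^2}(-L)$, and \eqref{eq:QL} follows.

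Now take $\lambda=-\mu$ with $0<\mu<1/7$, and let $h=\sqrt f$. With $\gamma=\log(x/y)$, we have
\[
\Psi(x,y)=(\sqrt x-\sqrt y)^2\,\gamma\coth\frac\gamma4\le\Big(4+\frac{\gamma^2}{12}\Big)(\sqrt x-\sqrt y)^2,\qquad(\sqrt x-\sqrt y)^2\le\frac12\Phi(x,y).
\]
The second bound gives $\langle h,-Lh\rangle\le\cD(f)/4=n\mu^2W/4$. The pair $(\pi,\sigma)$ is exchangeable and $|\log(f(\pi)/f(\sigma))|\le2\mu$. By the first bound and \eqref{eq:QL},
\[
\EE\big[f(\pi)(Z(\sigma)-Z(\pi))\big]=\frac{\EE[\Psi(f(\pi),f(\sigma))]}{2\mu}\le\frac{4+\mu^2/3}\mu\,\langle h,(1-Q)h\rangle\le\Big(4\mu+\frac{\mu^3}3\Big)\frac Wn .
\]
The maximum in \eqref{eq:W} is at most $e^{3\mu}f(\pi)$, and $\EE[fZ]\le\EE[Z]$. Lemma \ref{lem:coupling} therefore gives $(e^{-3\mu}-4\mu-\mu^3/3)W\le v$. As $e^{-3\mu}\ge1-3\mu+\mu^3/3$ for $\mu\le1/7$, we get $W\le v/(1-7\mu)$. By \eqref{eq:herbst}, the derivative of $\Lambda(-\mu)/\mu$ is at most $v/(2(1-7\mu))$, and \eqref{eq:low} follows by integration.\qed

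\subsection{Proof of the Bennett bound \eqref{eq:poi}}\label{ssec:poi}

For $y\ge0$, we have $\phi(50y)/2500\ge\frac{y^2}2(1+16y+208y^2)$ and $\frac1{1-cy}=1+cy+\frac{c^2y^2}{1-cy}$. Hence \eqref{eq:up} and \eqref{eq:low} imply \eqref{eq:poi} for $-1/10\le\lambda\le1/5$. We will show that
\begin{equation}\label{eq:large}
\Lambda(-\mu)\le\frac{v\mu}4e^{2\mu}\quad(\mu\ge1/10),\qquad\Lambda(\lambda)\le192\,v\lambda^3e^{5\lambda}\quad(\lambda\ge1/5).
\end{equation}
This is enough. At the endpoints, these bounds are less than $0.04v$ and $4.2v$, whereas $\phi(5)/2500>0.05$ and $\phi(10)/2500>8$. Their logarithmic derivatives are at most $20$, whereas that of $\phi(50\,\cdot)$ is at least $50$.

\paragraph{Negative arguments.}
For a singleton and $\lambda>0$, Lemma \ref{lem:coupling} gives $W\le e^{2\lambda}s^2$, so that $\Lambda(\lambda)\le s^2\lambda(e^{2\lambda}-1)/4$ by \eqref{eq:herbst}. In general, pick $a\in\cA$ and apply this to $\{-a\}$. Since $Z\ge S_a$,
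\[
\Lambda(-\mu)\le\mu\EE[Z]+\frac{s^2\mu}4(e^{2\mu}-1)\le\frac{v\mu}4e^{2\mu}.
\]

\paragraph{Positive arguments.}
We smooth the density $f$ so that its entropy is multiplied by a factor of order $\epsilon^2$, while the mean of $Z$ only loses a factor $\epsilon$. Let $0<\epsilon\le1/4$, and let $K$ be a random subset of $[n]$ containing each index independently with probability $1-\epsilon$. Let $P_Kh(\pi)$ be the average of $h(\pi\rho)$ over $\rho\in\mathfrak S(K)$, and let $P=\EE_K[P_K]$.

Lemma \ref{lem:central} applies to $P$. A uniform element of $\mathfrak S(K)$ moves on average $(|K|-1)_+\le|K|(n-1)/n$ points, so the corresponding constant satisfies $\kappa\le1-\epsilon$. Using the maximizer at each point, we have $PZ\ge(1-\kappa)Z$. Since $\EE[fZ]\ge0$,
\begin{equation}\label{eq:mean}
\EE[(Pf)Z]=\EE[f\,PZ]\ge\epsilon\,\EE[fZ].
\end{equation}

Next, fix $\tau=\tau_{ij}$ and let $K^+=K\cup\{i,j\}$. The event $\Omega=\{K\ne K^+\}$ is independent of $K^+$ and has probability $p\le2\epsilon$. Put $f^*=\EE_K[P_{K^+}f]$. Outside $\Omega$, we have $P_Kf=P_K(f^\tau)=P_{K^+}f$. Consequently,
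\[
\min\{Pf,(Pf)^\tau\}\ge(1-p)f^*,\qquad Pf-(Pf)^\tau=\EE_K\big[\ind_\Omega P_K(f-f^\tau)\big].
\]
For $l\notin K$, a uniform element of $\mathfrak S(K\cup\{l\})$ is obtained from a uniform element of $\mathfrak S(K)$ by at most one transposition. Thus $P_Kf\le e^\lambda P_{K\cup\{l\}}f$, and $P_K\max\{f,f^\tau\}\le e^{3\lambda}P_{K^+}f$. We also have
\[
\frac{(x-y)^2}{2\max(x,y)}\le\Phi(x,y)\le\frac{(x-y)^2}{2\min(x,y)}.
\]
The left inequality and the Cauchy--Schwarz inequality give
\[
\big(Pf-(Pf)^\tau\big)^2\le2pe^{3\lambda}f^*\;\EE_K\big[\ind_\Omega P_K\Phi(f,f^\tau)\big].
\]
Use now the right inequality, average over $\Sn$ and sum over $\tau$. This yields
\[
\cD(Pf)\le\frac{p^2e^{3\lambda}}{1-p}\cD(f)\le8\epsilon^2e^{3\lambda}\cD(f).
\]
Let $Y=s^2+4\EE[fZ]$. By \eqref{eq:entD} and \eqref{eq:Wup}, $\Ent(Pf)\le4\epsilon^2\lambda^2e^{5\lambda}Y$. By \eqref{eq:up}, $\Lambda(1/8)\le v/64$. Combining \eqref{eq:mean} with the duality bound, we get
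\[
\epsilon\,\EE[fZ]\le\EE[Z]+8\Lambda(1/8)+8\Ent(Pf)\le\EE[Z]+\frac v8+32\epsilon^2\lambda^2e^{5\lambda}Y .
\]
Hence $\epsilon Y\le\frac32v+128\epsilon^2\lambda^2e^{5\lambda}Y$. For $\lambda\ge1/5$, the choice $\epsilon=(256\lambda^2e^{5\lambda})^{-1}$ is admissible and gives $Y\le768\,v\lambda^2e^{5\lambda}$. Finally, $\Lambda(\lambda)\le\lambda\Lambda'(\lambda)\le\lambda Y/4$, which proves \eqref{eq:large}.\qed

\subsection{Proof of Proposition \ref{prop:hoeff}}\label{ssec:hoeff}

Assume that $w_1\le\dots\le w_n$, and regard $g_x$ as a function of $\pi=\sigma^{-1}$. Replacing $\pi$ by $\pi\tau_{kl}$ changes it by at most $2|w_k-w_l|$. Let $I_1\subset\dots\subset I_n=[n]$ be intervals with $|I_m|=m$, and write $I_m=I_{m-1}\cup\{k_m\}$. Since $k_m$ is an endpoint of $I_m$,
\[
\eta_m:=\frac1{m-1}\sum_{l\in I_{m-1}}|w_{k_m}-w_l|=\Big|w_{k_m}-\frac1{m-1}\sum_{l\in I_{m-1}}w_l\Big|.
\]
The updating formula for a centered sum of squares then gives $\sum_{m=2}^n\frac{m-1}m\eta_m^2=\|w\|_2^2$.

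Reveal $\pi(k_n),\dots,\pi(k_2)$ in this order. Fix the values of $\pi$ outside $I_m$, and let $y\ne y'$ be two possible values of $\pi(k_m)$. Given $\pi(k_m)=y$, the index $l=\pi^{-1}(y')$ is uniform on $I_{m-1}$, and $\pi\tau_{k_ml}$ has the conditional law given $\pi(k_m)=y'$. The corresponding martingale increment thus lies in an interval of length $2\eta_m$. By Hoeffding's lemma, the log-moment generating function is at most
\[
\frac{\lambda^2}2\sum_{m=2}^n\eta_m^2=\frac{\lambda^2}2\Big(\|w\|_2^2+\sum_{m=2}^n\frac{\eta_m^2}m\Big).
\]
The last sum is always at most $\|w\|_2^2$. It remains to choose the intervals so that it is at most $12\|w\|_2^2/n$.

Let $r=\lceil n/4\rceil$. The terms with $m>r$ contribute at most $\|w\|_2^2/r$. Let $D=w_{3r-2}-w_r$. At least $r$ weights are $\le w_r$ and at least $r$ weights are $\ge w_{3r-2}$, so $D^2\le2\|w\|_2^2/r$. For $c\in\{r,\dots,2r-1\}$, take $I_m=\{c,\dots,c+m-1\}$ when $m\le r$, and complete the sequence arbitrarily. For $2\le m\le r$, we then have $\eta_m^2\le D(w_{c+m-1}-w_c)$, and the average of this bound over $c$ is at most $(m-1)D^2/r$. Hence $\sum_{m=2}^r\eta_m^2/m\le D^2$ for some $c$. For this choice, the whole sum is at most $3\|w\|_2^2/r\le12\|w\|_2^2/n$.\qed

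\end{document}
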